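\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand\abs[1]{\left\lvert #1\right\rvert}

\begin{document}
\title{A grid construction for unions of comparability graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cames van Batenburg, Chudnovsky, Cook, Davies, Kim, and Oum showed that a union of $d$ comparability graphs can have clique number $k$ and chromatic number $k^d$.
Their proof starts from a graph of large girth and large chromatic number.
We give a direct construction on a grid, whose analysis needs only the pigeonhole principle.
A variant gives explicit examples with $\abs{V(G)}/\alpha(G)=k^d$.
\end{abstract}
\maketitle

\section{Introduction}

We denote the clique number, independence number, chromatic number, and fractional chromatic number of a graph $G$ by $\omega(G)$, $\alpha(G)$, $\chi(G)$, and $\chi_f(G)$.
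The \emph{union} of several graphs is obtained by taking the union of their vertex sets and the union of their edge sets.
If $G$ is a union of $d$ perfect graphs, then coloring each of them optimally and giving every vertex its $d$-tuple of colors shows that $\chi(G)\le\omega(G)^d$.
Gy\'arf\'as~\cite[Problem 5.3]{Gyarfas} asked for the best possible bound when $d=2$.

The \emph{comparability graph} of a partial order joins every two distinct comparable elements.
Such graphs are perfect, and their unions arise as disjointness graphs of geometric objects~\cite{LMPT,PT}.
After lower bounds by Dumitrescu and T\'oth~\cite{DT} and by Pach and Tomon~\cite{PT}, the problem was settled by Cames van Batenburg, Chudnovsky, Cook, Davies, Kim, and Oum~\cite{CCCDKO}, who proved that unions of comparability graphs attain the product bound.

\begin{theorem}[\cite{CCCDKO}]\label{thm:main}
Let $k$ and $d$ be positive integers. Some union $G$ of $d$ comparability graphs satisfies $\omega(G)=k$ and $\chi(G)=k^d$.
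\end{theorem}

Their proof takes a graph of girth at least $3k-2$ and chromatic number $k^d$, which exists by a theorem of Erd\H{o}s~\cite{Erdos}.
It divides the edges into $d$ classes, orients them, and takes the transitive closure of each class, using the girth to control the resulting cliques.
We instead write down the $d$ partial orders in one line and check them directly, without appealing to any earlier result.
For fixed $d$, the number of vertices of our graph is polynomial in $k$, whereas for $d\ge2$ the girth condition forces it to be exponential.

Every graph satisfies $\abs{V(G)}/\alpha(G)\le\chi_f(G)\le\chi(G)$, and the same authors showed that all three parameters can reach the product bound.

\begin{theorem}[\cite{CCCDKO}]\label{thm:ratio}
Let $k$ and $d$ be positive integers. Some union $G$ of $d$ comparability graphs satisfies $\omega(G)=k$ and $\abs{V(G)}/\alpha(G)=\chi_f(G)=\chi(G)=k^d$.
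\end{theorem}

For this they need graphs of large girth for which the three parameters have the same prescribed value.
These go back to Lin and Zhu~\cite{LZ}, and are obtained in~\cite{CCCDKO} from the Lov\'asz local lemma.
We prove Theorem~\ref{thm:ratio} by modifying our grid and double counting.

\section{The construction}

Write $[n]=\{1,\ldots,n\}$.
Each vertex will be a pair $(a,x)$ consisting of a \emph{type} $a\in[k]^d$ and a \emph{position} $x$ in a grid.
The $r$-th order increases the $r$-th coordinate of the type while moving the position in the $r$-th direction.

The use of types in $[k]^d$, with one coordinate for each order, is taken from~\cite{CCCDKO}, which builds on~\cite{PT}.
Kor\'andi and Tomon~\cite{KT} earlier defined several partial orders on a product set, using random bijections or expanders, to obtain Ramsey-type bounds.
Looking for a repeated color in each fiber is a standard device for coloring direct products of graphs; see Greenwell and Lov\'asz~\cite{GL}.

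\begin{proof}[Proof of Theorem~\ref{thm:main}]
A single vertex handles $k=1$, so let $k\ge2$.
Put $N=k^{3d}$ and $V=[k]^d\times[N]^d$.
For $r\in[d]$, define
\[
(a,x)\prec_r(b,y)\quad\Longleftrightarrow\quad a_r<b_r,\quad x_r<y_r,\quad\text{and}\quad x_i=y_i\ \text{ for all } i\ne r.
\]
This is a strict partial order on $V$.
Let $H_r$ be its comparability graph, and let $G=H_1\cup\cdots\cup H_d$.

The positions of adjacent vertices differ in exactly one coordinate.
If $uv\in E(H_r)$ and $uw\in E(H_s)$ with $r\ne s$, then the positions of $v$ and $w$ differ in two coordinates, so $v$ and $w$ are nonadjacent.
Hence all edges of a clique lie in one $H_r$.
The types in the clique then have distinct $r$-th coordinates, so it has at most $k$ vertices.
The vertices with $a=x=(j,1,\ldots,1)$, for $j\in[k]$, form a clique.
Thus $\omega(G)=k$.

Coloring each vertex by its type gives $\chi(G)\le k^d$.
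Suppose that $G$ has a proper coloring with fewer than $k^d$ colors.
For each position $x$, there are distinct types $a,b$ such that $(a,x)$ and $(b,x)$ have the same color $c$; label $x$ with one such triple $(a,b,c)$.
There are fewer than $k^{3d}=N$ possible labels, so more than $N^{d-1}$ positions receive the same label $(a,b,c)$.
Choose $r$ with $a_r\ne b_r$, say $a_r<b_r$.
By the pigeonhole principle, two of these positions $x,y$ differ only in coordinate $r$, say $x_r<y_r$.
Then $(a,x)\prec_r(b,y)$, and both vertices have color $c$, a contradiction.
Thus $\chi(G)=k^d$.
\end{proof}

For Theorem~\ref{thm:ratio}, we give each order $k-1$ directions, one for each step from $j$ to $j+1$ in the corresponding coordinate of the type.
An independent set that uses some position twice will then have to miss the rest of a line through that position.
Weighing repeated fibers against empty ones in this way is familiar from work on independent sets in direct products~\cite{AL,Zhu}.

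\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Again let $k\ge2$.
Put $N=dk^{d+1}+1$, let $X$ be the set of $d\times(k-1)$ matrices with entries in $[N]$, and let $V=[k]^d\times X$.
For $r\in[d]$, define
\[
(a,x)\prec_r(b,y)\quad\Longleftrightarrow\quad
\varnothing\ne\{(i,j):x_{ij}\ne y_{ij}\}\subseteq\{(r,j):a_r\le j<b_r\}.
\]
In particular, this requires $a_r<b_r$.
If $(a,x)\prec_r(b,y)\prec_r(c,z)$, then the changes from $x$ to $y$ and from $y$ to $z$ affect disjoint sets of entries, so they cannot cancel, and $(a,x)\prec_r(c,z)$.
So $\prec_r$ is a strict partial order.
Let $G$ be the union of the comparability graphs of $\prec_1,\ldots,\prec_d$.

The positions of two vertices comparable under $\prec_r$ differ in row $r$ and in no other row.
The clique argument above, with rows in place of coordinates, therefore gives $\omega(G)\le k$.
For $j\in[k]$, take the vertex of type $(j,1,\ldots,1)$ whose matrix has $2$ in the first $j-1$ entries of its first row and $1$ elsewhere.
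These $k$ vertices form a chain under $\prec_1$, so $\omega(G)=k$.
Coloring by type gives $\chi(G)\le k^d$.
Since $\abs{V}=k^d\abs{X}$, it now suffices to prove that $\alpha(G)\le\abs{X}$.

Let $I$ be an independent set.
Call $x\in X$ \emph{empty} if it is the position of no vertex of $I$, and \emph{crowded} if it is the position of at least two.
A \emph{line} consists of the $N$ matrices obtained from a given matrix by varying one fixed entry.
We claim that every crowded position $x$ is the only nonempty position on some line.
Choose $(a,x),(b,x)\in I$ and $r$ with $a_r<b_r$, and let $y$ differ from $x$ in entry $(r,a_r)$ alone.
For every type $c$, we have
\[
(a,x)\prec_r(c,y)\ \text{ if } c_r>a_r,
\qquad\text{and}\qquad
(c,y)\prec_r(b,x)\ \text{ if } c_r\le a_r.
\]
So $y$ is empty, which proves the claim.

Suppose that there are $p$ crowded positions and $q$ empty ones.
The claim gives $p$ distinct lines, each containing $N-1$ empty positions, while every position lies on fewer than $dk$ lines.
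Hence $p(N-1)\le dkq$, that is, $k^dp\le q$.
It follows that
\[
\abs{I}\le k^dp+(\abs{X}-p-q)\le\abs{X}.\qedhere
\]
\end{proof}

In the proof of Theorem~\ref{thm:main}, each $H_r$ is even a permutation graph, that is, the comparability graph of an intersection of two linear orders.
Indeed, let $x'$ be $x$ with its $r$-th coordinate deleted, and sort the vertices $(a,x)$ lexicographically, once by $(x',a_r,-x_r,a)$ and once by $(-x',x_r,-a_r,-a)$.
The intersection of these two orders is $\prec_r$.

The method of~\cite{CCCDKO} can also exclude short holes, whereas our graphs contain holes of length four when $k\ge2$.
That paper asks for explicit graphs of large girth with a prescribed common value of $\abs{V(G)}/\alpha(G)$, $\chi_f(G)$, and $\chi(G)$, noting that they would make Theorem~\ref{thm:ratio} constructive.
Our second proof achieves this consequence directly, but does not answer the question about girth.

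\subsection*{Tool and computational resource disclosure}
This note was produced by an AI language model. Its proofs do not depend on any computer calculation.

\end{document}
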